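# The Memory Effect for Finite-Energy Sources in Higher Spacetime Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the gravitational wave memory effect in linearized gravity in every dimension $d>4$, even or odd, for every finite-energy source that obeys the dominant energy condition. No stationarity, asymptotic motion or expansion in $1/r$ is assumed. We prove that the averaged tidal field has such an expansion through Coulombic order, and that memory vanishes at every slower fall-off, with optimal decay rates. In even dimensions, the Coulombic memory of matter without tension always exists and equals that of a particle scattering event. With tension it is bounded but need not exist.

## I. Introduction

Freely falling test particles that are at rest before a burst of gravitational radiation generally end up at a different separation after it. Zel'dovich and Polnarev [1] discovered this *memory effect* in linearized gravity, and Braginsky and Thorne [2] gave its value for the scattering of bodies. In four dimensions it is of order $1/r$. In $d>4$ dimensions one must distinguish *radiative order*, $r^{1-d/2}$, from *Coulombic order*, $r^{3-d}$.

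Hollands, Ishibashi and Wald [3] found no memory at radiative order in even $d>4$, for spacetimes that are stationary at early and late times. Garfinkle, Hollands, Ishibashi, Tolish and Wald [4] reached the same conclusion for point particles that move inertially and interact at one event, and their calculation was extended to odd $d$ in [5]. Memory at Coulombic order in even $d$ was then found in [6, 7].

The most general result known to us is that of Satishchandran and Wald [8]. They work in nonlinear gravity, and assume that the metric has an expansion in $1/r$ and is stationary through Coulombic order at early and late retarded times. They show that memory then vanishes at all slower fall-off, and in odd $d$ at Coulombic order as well. The classical soft theorem [9], and recent work on tails [10] and on odd dimensions [11], start from sources with prescribed asymptotic motion.

Each of these results assumes something about how the system settles down. Our purpose is to remove all such assumptions in linearized gravity. We consider *any* conserved $T_{ab}$ that obeys the dominant energy condition and has finite energy $E$. The source may fill all of space, emit or absorb null radiation, and remain active forever. Let $\Delta$ be the fractional displacement of test particles at distance $r$, measured over a time $L\le r$ and smoothly averaged. We prove the following for all $d\geq5$.

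1. The mean of $|\Delta|$ over the sky is at most $CE\,r^{1-d/2}L^{2-d/2}$.

2. There is an expansion
$$
\Delta=\sum_k \frac{\Delta^{(k)}(L)}{r^{k}}+O\!\left(\frac{E}{r^{d-3}}\sqrt{\frac Lr}\right),\qquad |\Delta^{(k)}(L)|\le CE\,L^{k-d+3}, \tag{1}
$$
where $k=d/2-1,\,d/2,\dots$ and $k\le d-3$. Hence the memory, $\lim_{L\to\infty}\Delta^{(k)}(L)$, vanishes for every $k<d-3$. The bound on each coefficient is sharp.

3. If the matter has no tension, its long-time signal is that of the idealized scattering event of [4], with a velocity distribution whose existence we prove. With tension, the Coulombic displacement can oscillate forever.

Some averaging is unavoidable, since our hypotheses allow a beam of matter to strike any given detector. We do not treat times $L\gg r$, where the effect of [11] appears, and we obtain only a conditional statement in nonlinear gravity.

Sec. II contains the basic estimates for the retarded solution. They are applied to scalar and electromagnetic fields in Sec. III and to gravity in Sec. IV. Sec. V treats the long-time limit and gives examples showing that the results are sharp.

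Units are such that $G=c=1$, and sign conventions follow [12]. Components refer to global inertial coordinates $(t,\mathbf x)$, with $r=|\mathbf x|$, $\mathbf n=\mathbf x/r$ and $U=t-r$. The unit sphere has Laplacian $D^2$ and normalized measure $d\mathbf n$. Constants $C$ depend on $d$ and on the averaging weights, but never on the source. We put
$$\alpha=(d-4)/2>0,$$
so that radiative order is $k=\alpha+1$ and Coulombic order is $k=d-3=2\alpha+1$.

## II. Retarded Solution to the Wave Equation with Finite-Energy Sources

We begin with
$$
\partial^a\partial_a\varphi=-4\pi S. \tag{2}
$$
Call $S$ *dominated* if $|S|\le J^0$, where $J^a$ is a conserved current with $J^0\ge|\mathbf J|$ and $\int J^0d^{d-1}x=E$ at all times. The class of dominated sources with given $E$ is invariant under translations and under the rescaling
$$
S_L(x)=L^{d-1}S(Lx),\qquad \varphi_L(x)=L^{d-3}\varphi(Lx). \tag{3}
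$$
We write the estimates for smooth sources. Measures, such as point particles, are covered by convolving with a nonnegative bump function. This preserves the hypotheses, and the bounds on averaged fields pass to the limit by Fatou's lemma.

Three elementary estimates are needed. The first expresses causality. For $|\lambda|\le1$ and any $t_0$,
$$
\int \left(J^0-\lambda\,\hat{\mathbf y}\cdot\mathbf J\right)(t_0+\lambda|\mathbf y|,\mathbf y)\,d^{d-1}y\le E. \tag{4}
$$
Indeed, by conservation, the flux through the surface $t=t_0+\lambda\min(|\mathbf y|,M)$ equals $E$. The flux density is nonnegative, so we may discard $|\mathbf y|>M$ and let $M\to\infty$. The integrand of (4) is at least $(1-|\lambda|)J^0$. Substituting $t=t_0+\lambda|\mathbf y|$ therefore gives
$$
\int dt\,d^{d-1}y\,\frac{J^0}{|\mathbf y|}\left(1-\frac{(t-t_0)^2}{|\mathbf y|^2}\right)_+^{\alpha}\le E\int_{-1}^1\frac{(1-\lambda^2)^\alpha}{1-|\lambda|}\,d\lambda . \tag{5}
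$$
The right side is finite precisely when $d>4$.

The second estimate is the standard decay of waves. In all dimensions the retarded Green's function is [13, Sec. 6.2]
$$
G=\tfrac12\pi^{-\alpha-1}\,\Theta(t)\,\chi_+^{-\alpha-1}(t^2-r^2), \tag{6}
$$
where $\chi_+^a$ is the analytic continuation in $a$ of $x_+^a/\Gamma(a+1)$. Fix a large integer $N=N(d)$. Let $\mathcal B$ be the set of smooth functions supported in the unit ball of $\mathbb R^d$ whose derivatives of order at most $N$ are bounded by $1$. For $w\in\mathcal B$,
$$
|(G*w)(t,\mathbf x)|\le C\,(1+r)^{-\alpha-1}(1+|U|)^{-\alpha-1}. \tag{7}
$$
To see this, consider four regions.

- For $U<-2$ the convolution vanishes.
- For $U>4$ it involves only the interior of the cone, where $|G|\le C(t^2-r^2)^{-\alpha-1}$.
- For $|U|\le4$ and $r\ge8$, $G$ is a constant times $(t+r)^{-\alpha-1}\chi_+^{-\alpha-1}(t-r)$. In the time integral, a fixed distribution of finite order acts on a function whose derivatives are $O(r^{-\alpha-1})$.
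- The remaining region is bounded, and $G$ has finite order there.

The right side of (7) is at most $C(1+|t|)^{-\alpha-1}$, which is integrable in $t$. Thus $\varphi=4\pi G*S$ exists as a distribution for every dominated source. The same decay justifies integration by parts, so conserved vector and tensor sources give solutions in Lorenz gauge.

The third estimate is geometric. For $\rho=|\mathbf y|>0$ and any function $g\ge0$,
$$
\int d\mathbf n\,\frac{g(|r\mathbf n-\mathbf y|)}{|r\mathbf n-\mathbf y|^{\alpha+1}}\le\frac{C}{r^{\alpha+1}}\int_0^\infty d\sigma\,\frac{g(\sigma)}{\rho}\left(1-\frac{(r-\sigma)^2}{\rho^2}\right)_+^\alpha . \tag{8}
$$
Let $\sigma=|r\mathbf n-\mathbf y|$, and let $\vartheta$ be the angle between $\mathbf n$ and $\mathbf y$. The measure $d\mathbf n$ reduces to a constant times $(\sin^2\vartheta)^\alpha\,\sigma\,d\sigma/(r\rho)$. Heron's formula and the inequality $\rho\ge|r-\sigma|$ give
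$$
\sin^2\vartheta=\frac{[\rho^2-(r-\sigma)^2]\,[(r+\sigma)^2-\rho^2]}{4r^2\rho^2}\le\frac\sigma r\left(1-\frac{(r-\sigma)^2}{\rho^2}\right),
$$
and (8) follows.

We measure the size of a field at scale $L$ near an event $x_0$ by
$$
|\varphi|_L(x_0)=\sup_{w\in\mathcal B}\left|\int\varphi(x_0+Lx)\,w(x)\,d^dx\right| . \tag{9}
$$
Take $L=1$. By (7), with $\sigma=|r\mathbf n-\mathbf y|$,
$$
|\varphi|_1(t,r\mathbf n)\le C\int dt'\,d^{d-1}y\;J^0(t',\mathbf y)\,\sigma^{-\alpha-1}\,(1+|t-t'-\sigma|)^{-\alpha-1}.
$$
Average over $\mathbf n$ using (8), and change variable from $\sigma$ to $u=t-t'-\sigma$. The result is at most $Cr^{-\alpha-1}\int du\,(1+|u|)^{-\alpha-1}$ times the left side of (5), evaluated at $t_0=t-r-u$. Both integrals converge. Derivatives of $\varphi$ can be moved onto $w$, and general $L$ follows from (3). We have proved:

**Theorem 1.** *Let $S$ be dominated, and let $\Phi$ be a derivative of $\varphi$ of order $p\le2$. For all $t$ and all $r,L>0$,*
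$$
\int d\mathbf n\;|\Phi|_L(t,r\mathbf n)\le CE\,r^{-\alpha-1}L^{-\alpha-p}. \tag{10}
$$

We next derive an expansion in $1/r$. Let $F(v,s,\mathbf n)$ be a test function on $\mathbb R\times(0,\infty)\times S^{d-2}$. For $L\le R$, define
$$
\langle\Phi,F\rangle_{R,L}=\int\Phi(U=Lv,\,r=Rs,\,\mathbf n)\,F(v,s,\mathbf n)\,dv\,ds\,d\mathbf n . \tag{11}
$$
All constants below are uniform for $F$ in a bounded set of test functions.

For $L=1$, (11) equals $\int\Phi f\,d^dx$, where $f$ and all its derivatives are $O(R^{1-d})$. The support of $f$ lies in $|U|\le C$, $R/C\le r\le CR$. Write $f(x)=\int b(x-x_0)f(x)\,d^dx_0$, where $b$ is a bump function of unit integral in the unit ball. Then $|\int\Phi f|$ is at most $CR^{1-d}$ times the integral of $|\Phi|_1$ over a unit neighborhood of that support. Theorem 1 and rescaling give
$$
|\langle\Phi,F\rangle_{R,L}|\le CE\,R^{-\alpha-1}L^{-\alpha-p}. \tag{12}
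$$

Write $\partial^a\partial_a\Phi=-4\pi\Sigma$, so that $\Sigma$ consists of $p$th derivatives of $S$. The support of $f$ spans a time $O(R)$, so the integral of $|S|$ over it is at most $CER$. Hence, for all $L\le R$,
$$
|\langle\Sigma,F\rangle_{R,L}|\le CE\,L^{-p-1}R^{2-d}(L/R)^\kappa \tag{13}
$$
with $\kappa=0$. In gravity we shall obtain (13) with $\kappa=1/2$.

**Theorem 2.** *Let $\Phi$ be a linear combination of derivatives of order $p\in\{1,2\}$ of retarded solutions with dominated sources. Suppose (13) holds with $\kappa\in\{0,1/2\}$. Then there are distributions $\Phi^{(k)}(U,\mathbf n)$, for $k=\alpha+1,\alpha+2,\dots$ with $k<d-3+\kappa$, such that for all $L\le R$*
$$
\Big|\Big\langle\Phi-\sum_kr^{-k}\Phi^{(k)},F\Big\rangle_{R,L}\Big|\le CE\,L^{-p}R^{3-d}(L/R)^\kappa, \tag{14}
$$
$$
|\langle r^{-k}\Phi^{(k)},F\rangle_{R,L}|\le CE\,R^{-k}L^{k-d+3-p}. \tag{15}
$$

We first prove this for test functions with vanishing moments in $v$, and then remove that restriction.

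*Step 1.* Set $L=1$. Write $\psi=O(r^{-\gamma})$ to mean that $|\langle\psi,F\rangle_{R,1}|\le CER^{-\gamma}$ for every $F$ and all $R\ge1$. This property is preserved by $\partial_U$, $D^2$ and $\theta=r\partial_r$, and multiplication by $1/r$ raises $\gamma$ by one.

Suppose that $\psi=O(1)$ and $\theta\psi=O(r^{-\gamma})$ with $\gamma>0$. Since $R\,\partial_R\langle\psi,F\rangle_{R,1}=\langle\theta\psi,F\rangle_{R,1}$, the pairing converges as $R\to\infty$, with error $O(ER^{-\gamma})$. The limiting distribution is annihilated by $\theta$. Thus
$$\psi=\psi_0(U,\mathbf n)+O(r^{-\gamma}),\qquad \psi_0=O(1).$$

Now take $\psi=r^{\alpha+1}\Phi$, which is $O(1)$ by (12). The wave equation reads
$$
2\,\theta\,\partial_U\psi=\frac1r\left[\theta^2-\theta+D^2-\alpha(\alpha+1)\right]\psi+4\pi r^{\alpha+2}\Sigma . \tag{16}
$$
By (13), the last term is $O(r^{-\beta})$ with $\beta=\alpha+\kappa>0$. We claim that, with $\gamma_m=\min(m,\beta)$,
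$$
\partial_U^m\psi=\sum_{0\le j<\gamma_m}r^{-j}a_{m,j}(U,\mathbf n)+O(r^{-\gamma_m}),\qquad a_{m,j}=O(1).
$$
For $m=0$ this says $\psi=O(1)$. Given it for $m$, apply $\partial_U^m$ to (16). Then $\theta\,\partial_U^{m+1}\psi$ is a sum of terms proportional to $r^{-j-1}$, plus $O(r^{-\gamma_{m+1}})$. The explicit terms integrate directly, and the preceding paragraph handles the remainder. This proves the claim for $m+1$.

Fix an integer $m\ge\beta$. We have obtained an expansion obeying (14) and (15) for test functions of the form $\partial_v^m F$ when $L=1$. By (3), the same holds for all $L\le R$.

*Step 2.* Let $F$ be arbitrary, and again set $L=1$. We use a Littlewood–Paley decomposition. Choose $c\in C_c^\infty(\mathbb R)$ with unit integral and vanishing moments of orders $1,\dots,m-1$, and put $c_i(U)=2^{-i}c(2^{-i}U)$. With $2^M\le R<2^{M+1}$ and convolution in $U$,
$$
F=(F-c_0*F)+\sum_{i=0}^{M-1}(c_i-c_{i+1})*F+c_M*F .
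$$
The first term is the $m$th derivative of a test function, so Step 1 applies to it. Also $c_0-c_1=\tilde c^{(m)}$ for some $\tilde c\in C_c^\infty$. The $i$th term of the sum therefore contributes $\langle\Phi,\partial_v^mF_i\rangle_{R,2^i}$, where the functions
$$F_i(v)=\int\tilde c(v-2^{-i}U')F(U')\,dU'$$
form a bounded set.

By Step 1, this contribution equals $\sum_kR^{-k}A_{k,i}$ plus an error, with
$$
|A_{k,i}|\le CE\,2^{i(k-d+3-p)},\qquad |\text{error}|\le CE\,R^{3-d-\kappa}\,2^{i(\kappa-p)} .
$$
Both bounds are summable in $i$, because $k<d-3+\kappa$ and $\kappa<p$. Extending the sum of the $A_{k,i}$ to $i=\infty$ changes the result by at most $CER^{3-d-p}$. By (12) with $L=2^M$, the term $c_M*F$ also contributes at most $CER^{3-d-p}$.

The resulting coefficient of $R^{-k}$ is linear and continuous in $F$, and depends only on $\int s^{-k}F\,ds$. It therefore defines $\Phi^{(k)}$. This proves (14) and (15) for $L=1$. Rescaling and the uniqueness of asymptotic coefficients give them for all $L$. ∎

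Inserting the expansion into (16) yields the recursion familiar from [6–8]. Whenever both coefficients occur in (14),
$$
2(j+1)\,\partial_U\Phi^{(k+1)}=\left[\alpha(\alpha+1)-j(j+1)-D^2\right]\Phi^{(k)},\qquad j=k-\alpha-1 . \tag{17}
$$
Here $j<\alpha$, so the operator in brackets is strictly positive.

## III. Scalar and Electromagnetic Memory

### A. Scalar Memory

Suppose the scalar charge density is bounded by a constant times the energy density of matter obeying the dominant energy condition. It is then dominated. A test charge $Q$ feels the force $Q\partial_a\varphi$, to which Theorem 2 applies with $p=1$ and $\kappa=0$.

The averaged change in momentum over a time $L$ has the form $QL\langle\partial_a\varphi,F\rangle_{R,L}$. By (15), its coefficient at order $r^{-k}$ is $O(EL^{k-d+3})$. There is therefore no momentum kick at any order $k<d-3$.

The displacement involves one more time integration, so its coefficient is $O(EL^{k-d+4})$. It has no memory for $k<d-4$. At radiative order it is $O(EL^{(6-d)/2})$: it tends to zero for $d>6$, is bounded for $d=6$, and grows at most like $\sqrt L$ for $d=5$. These are the behaviors found for particles in [4, 5], which thus bound those of every dominated source.

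### B. Electromagnetic Memory

Suppose the components of the conserved electric current $j_a$ are dominated. In Lorenz gauge, each component of $A_a$ obeys (2) with source $j_a$. The force on a test charge at rest is $Q(\partial_iA_0-\partial_0A_i)$. Theorem 2 again applies with $p=1$, and all the scalar conclusions carry over.

## IV. The Gravitational Field and Memory

Let $T_{ab}$ be conserved, with finite energy $E$. Assume the dominant energy condition, $T(X,Y)\ge0$ for all future-directed causal $X,Y$. Then $J^a=T^{a0}$ is a causal current and $|T_{\mu\nu}|\le T_{00}$, so every component of $T_{ab}$ is dominated. The retarded metric perturbation satisfies
$$\partial^c\partial_ch_{ab}=-16\pi\tilde T_{ab},\qquad \tilde T_{ab}=T_{ab}-\frac{T^c{}_c}{d-2}\,\eta_{ab}.$$
Nearby test particles at rest obey $\ddot\xi_i=-\mathcal E_{ij}\xi^j$, where the gauge-invariant tidal field is
$$
\mathcal E_{ij}=R_{i0j0}=\tfrac12\left(\partial_0\partial_ih_{0j}+\partial_0\partial_jh_{0i}-\partial_i\partial_jh_{00}-\partial_0^2h_{ij}\right). \tag{18}
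$$

Release the particles at relative rest at $U=Lv_1$, and read their separation at $U=Lv_2$. To linear order, the fractional displacement is $-\int_{Lv_1}^{Lv_2}(Lv_2-U)\mathcal E_{ij}\,dU$. Average $v_1$ and $v_2$ with smooth probability densities supported in $(-2,-1)$ and $(1,2)$. The result is $-L^2\int W(v)\,\mathcal E_{ij}(Lv)\,dv$, where $W\in C_c^\infty$ and $W'=-1$ on $[-1,1]$.

Average also over radii $Rs$ with a smooth probability density $B(s)$ supported in $(1,2)$, and over directions with any smooth weight $Y(\mathbf n)$. This gives
$$
\Delta_{ij}(R,L)=-L^2\langle\mathcal E_{ij},WBY\rangle_{R,L}. \tag{19}
$$
At a given order in $1/r$, define
$$\Delta^{(k)}_{ij}(L)=-L^2\int W(v)\,Y(\mathbf n)\,\mathcal E^{(k)}_{ij}(Lv,\mathbf n)\,dv\,d\mathbf n .$$
The *memory at order $k$* is $\lim_{L\to\infty}\Delta^{(k)}_{ij}(L)$.

This extends the usual definition. Suppose $\mathcal E^{(k)}=-\partial_U^2\sigma$, where the strain $\sigma$ is bounded and has limits $\sigma_\pm$ as $U\to\pm\infty$. Then $\int W''(v)\,\sigma(Lv)\,dv\to\sigma_+-\sigma_-$.

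Theorems 1 and 2 apply to $\mathcal E_{ij}$ with $p=2$. To reach Coulombic order, we show that (13) holds with $\kappa=1/2$. Set $L=1$, and let $f$ be as below (11). With $K_a=-\partial_aU$, we have $\partial_a\partial_bf=K_aK_b\,\partial_U^2f+O(R^{-d})$. Integrating by parts in the source of (18) gives
$$
\int\Sigma_{ij}f\,d^dx=-2\int\tilde T(m_i,m_j)\,\partial_U^2f\,d^dx+O(ER^{1-d}),\qquad m_i=\partial_i+n_i\partial_t . \tag{20}
$$
Each $m_i$ is a bounded combination of $K=\partial_t+\mathbf n$ and a vector tangent to the sphere.

The energy condition makes these components of $\tilde T$ small. Let $\bar K=\partial_t-\mathbf n$, and let $e$ be a unit vector tangent to the sphere. Put
$$a=T(K,K),\qquad b=T(K,\bar K),\qquad c=T(\bar K,\bar K),$$
all of which are nonnegative. For $\lambda>0$, the vectors $X_\pm=\lambda K+\lambda^{-1}\bar K\pm2e$ are future-directed and null. The inequalities $T(X_+,X_-)\ge0$, $T(X_+,X_+)+T(X_-,X_-)\ge0$ and $T(K,X_\pm)\ge0$ give
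$$
4|T(e,e)|\le\lambda^2a+2b+\lambda^{-2}c,\qquad 2|T(K,e)|\le\lambda a+\lambda^{-1}b .
$$
Optimizing in $\lambda$, we find $2|T(e,e)|\le b+\sqrt{ac}$ and $|T(K,e)|\le\sqrt{ab}$.

The trace of $T$ is $-b+\sum_AT(e_A,e_A)$, where the $e_A$ are an orthonormal basis on the sphere. Since $T(K,\partial_t)=(a+b)/2$ and $T_{00}=(a+2b+c)/4$, polarization yields
$$
|\tilde T(m_i,m_j)|\le C\sqrt{T(K,\partial_t)\,T_{00}} . \tag{21}
$$

Now $T(K,\partial_t)=J^0-\mathbf n\cdot\mathbf J$ is the flux density through outgoing light cones. By (4) with $\lambda=1$, its integral over the support of $f$ is at most $CE$. The integral of $T_{00}$ over that support is at most $CER$. By the Cauchy–Schwarz inequality, (20) is therefore $O(ER^{3/2-d})$. After rescaling, this is (13) with $\kappa=1/2$. We have proved our main result.

**Theorem 3.** *Let $d\ge5$, and let $T_{ab}$ be conserved, obey the dominant energy condition and have finite energy $E$. Then*
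$$
\int d\mathbf n\;L^2|\mathcal E_{ij}|_L(t,r\mathbf n)\le CE\,r^{1-d/2}L^{2-d/2}. \tag{22}
$$
*For any $W\in C_c^\infty$ and all $L\le R$,*
$$
\Delta_{ij}(R,L)=\sum_{k}\Delta^{(k)}_{ij}(L)\int\frac{B(s)\,ds}{(Rs)^{k}}+O\!\left(\frac{E}{R^{d-3}}\sqrt{\frac LR}\right), \tag{23}
$$
*where $k=d/2-1,\,d/2,\dots$, $k\le d-3$, and*
$$
|\Delta^{(k)}_{ij}(L)|\le CE\,L^{k-d+3}. \tag{24}
$$

Thus memory vanishes at every order slower than Coulombic. In odd dimensions every $k$ is a half-integer, so there is no term at Coulombic order at all. In even dimensions the Coulombic term is bounded by $CE$, however long the measurement lasts.

Since $Y$ is arbitrary, a memory tensor that is continuous on the sphere vanishes in every direction when $k<d-3$. This recovers the no-memory results of [4, 5]. The absolute value in (22) shows that the vanishing at radiative order does not rely on cancellation between directions.

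Part of the argument extends conditionally to nonlinear gravity. Let $g=\eta+h$ be a smooth metric on $\mathbb R^d$, with $g$ and $g^{-1}$ bounded, and let $8\pi\tau_{ab}$ be the linearized Einstein tensor of $h$. Assume:

- the Einstein tensor of $g$ and the quantity $|\partial h|^2+|h||\partial^2h|$ are dominated;
- there is no incoming radiation, in the sense that the linearized curvature of $h$ is that of the retarded solution with source $\tau_{ab}$.

Then $\tau_{ab}$ is conserved and dominated, so Theorem 2 applies with $\kappa=0$. The exact $R_{i0j0}$ differs from its linearization by a dominated term, which contributes $O(ELR^{2-d})$ to (19). Hence (23) and (24) hold for the exact curvature components, with $k<d-3$ and remainder $O(ER^{3-d})$. We have not verified these two assumptions for any particular class of solutions.

## V. Memory in the Long-Time Limit

It remains to ask whether the Coulombic term has a limit. Let $T_L(x)=L^{d-1}T(Lx)$, as in (3). Then
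$$
L^{d-3-k}\,\Delta^{(k)}(L)[T]=\Delta^{(k)}(1)[T_L]. \tag{25}
$$
The right side is continuous under weak convergence of sources of bounded energy. To see this, note that $\Delta(R,1)$ is the integral of $T$ against a continuous kernel. By (7), this kernel has compact support on bounded time intervals and is $O((1+|t|)^{-\alpha-1})$. So $\Delta(R,1)$ is continuous. The remainder in (23) is uniform in the source, so each coefficient in turn is a uniform limit of continuous functionals.

Suppose now that the matter has *no tension*, meaning that $T(X,X)\ge0$ for every vector $X$. This includes colliding particles, kinetic gases, and perfect fluids with pressure between zero and the energy density. We show that $T_L$ converges weakly as $L\to\infty$ to
$$
T_\infty^{ab}=\sum_\pm\Theta(\pm t)\int d\mu_\pm(\mathbf z)\,(1,\mathbf z)^a(1,\mathbf z)^b\,\delta_{d-1}(\mathbf x-t\mathbf z), \tag{26}
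$$
for finite measures $\mu_\pm$ on $|\mathbf z|\le1$. This is the source of [4], allowing a continuum of particles, massive or massless. The argument is of the virial type used to obtain asymptotic velocities for repulsive particle systems [14].

Smoothing $T$ does not affect the limit, so we take $T$ smooth. For $t>0$, let $\mathbf z=\mathbf x/t$ and
$$
P^i=T^{0i}-z^iT^{00},\qquad \Pi^{ij}=T^{ij}-z^iT^{0j}-z^jT^{0i}+z^iz^jT^{00}.
$$
The absence of tension implies that $\Pi^{ij}$ is positive semidefinite and that $|\mathbf P|^2\le T^{00}\operatorname{tr}\Pi$. For a function $g(\mathbf z)$, whose derivatives we denote by subscripts, put
$$
M_g(t)=\int T^{0b}\,\partial_b\big[t\,g(\mathbf x/t)\big]\,d^{d-1}x=\int\left(g\,T^{00}+g_iP^i\right)d^{d-1}x .
$$
Conservation gives
$$
\frac{dM_g}{dt}=\frac1t\int g_{ij}\,\Pi^{ij}\,d^{d-1}x . \tag{27}
$$

For $g=\sqrt{1+|\mathbf z|^2}$ we have $|M_g|\le2E$ and $g_{ij}\ge(1+|\mathbf z|^2)^{-3/2}\delta_{ij}$. Therefore
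$$
\int_1^\infty\frac{dt}t\int(1+|\mathbf z|^2)^{-3/2}\operatorname{tr}\Pi\;d^{d-1}x\le4E .
$$
This has two consequences. First, for the rescaled sources $T_L$, both $\Pi$ and $\mathbf P$ tend to zero in $L^1$ on compact subsets of $t>0$. Second, by (27), $M_g(t)$ has a limit $M_g(\infty)$ for every $g\in C_c^\infty$.

Together these imply that, for $f\in C_c^\infty(0,\infty)$,
$$
\int f(t)\,g(\mathbf x/t)\,T_L^{00}\,d^dx\longrightarrow M_g(\infty)\int f\,dt .
$$
So $g\mapsto M_g(\infty)$ is positive and bounded by $E\sup|g|$, and it defines a measure $\mu_+$. Since $\Pi,\mathbf P\to0$, the other components of $T_L$ converge to those of (26). The limit obeys the dominant energy condition, so $\mu_+$ is supported in $|\mathbf z|\le1$. Time reversal gives $\mu_-$. A slab $|t|<\epsilon$ contributes only $O(E\epsilon)$, so $T_L\to T_\infty$ on all of spacetime, and $T_\infty$ is conserved.

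To evaluate the limit, let $d$ be even. For a source confined to $|\mathbf x|\le\lambda|t|+\text{const}$ with $\lambda<1$, the far-zone formulas of [4, Sec. IV] state that
$$
\mathcal E^{(\alpha+1)}=-\frac{4\pi}{(2\pi)^{\alpha+1}}\,\partial_U^{\alpha+2}\,\mathcal P[H],\qquad H_{ij}(U,\mathbf n)=\int T_{ij}(U+\mathbf n\cdot\mathbf y,\mathbf y)\,d^{d-1}y . \tag{28}
$$
Here $\mathcal P$ takes the trace-free part transverse to $\mathbf n$. If $H$ is bounded, $\alpha$ applications of (17) give $\mathcal E^{(d-3)}=-\partial_U^2\sigma$, with
$$
\sigma=\frac{4\pi}{(2\pi)^{\alpha+1}}\,\mathcal D\,\mathcal P[H],\qquad \mathcal D=\prod_{j=0}^{\alpha-1}\frac{\alpha(\alpha+1)-j(j+1)-D^2}{2(j+1)} . \tag{29}
$$
The operator $D^2$ acts on Cartesian components. The recursion leaves a polynomial in $U$ undetermined, but (15) forces it to vanish.

For the source (26), $H_{ij}=\int d\mu_\pm\,z_iz_j/(1-\mathbf n\cdot\mathbf z)$ when $\pm U>0$. Velocities up to that of light are included by replacing $\mathbf z$ with $\lambda\mathbf z$ and letting $\lambda\uparrow1$. This is justified by the continuity established above and by the bound $|\mathcal P[\mathbf z\mathbf z]|\le2(1-\mathbf n\cdot\mathbf z)$. We conclude:

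**Theorem 4.** *If the source in Theorem 3 has no tension, then $T_L\to T_\infty$, and*
$$L^{d-3-k}\Delta^{(k)}(L)[T]\to\Delta^{(k)}(1)[T_\infty]$$
*for every $k$ in (23). In even dimensions the Coulombic memory exists and, as a distribution on the sphere, equals*
$$
\frac{4\pi}{(2\pi)^{d/2-1}}\;\mathcal D\int\frac{\mathcal P[\mathbf z\mathbf z]_{ij}}{1-\mathbf n\cdot\mathbf z}\;d(\mu_+-\mu_-)(\mathbf z). \tag{30}
$$

For prescribed particles, (30) is the known memory of [6, 7]. What is new is that it holds for all matter without tension, with no assumption about the motion.

Three examples show that these results are sharp.

*The decay rates are attained.* Particle scattering has $T_L=T$, so (25) gives $\Delta^{(k)}(L)=L^{k-d+3}\Delta^{(k)}(1)$. For generic scattering the radiative coefficient is nonzero, in both even and odd dimensions [4, 5]. The operator in (17) is invertible, so every later coefficient in (23) is nonzero as well. For suitable $W$ and $Y$, the powers in (22) and (24) are therefore exact.

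*With tension, memory need not exist.* Let $d$ be even. For any symmetric $q^{ij}$, the tensor
$$
\delta T^{00}=\partial_i\partial_jq^{ij},\qquad \delta T^{0i}=-\partial_t\partial_jq^{ij},\qquad \delta T^{ij}=\partial_t^2q^{ij} \tag{31}
$$
is conserved. Start from (26) with $\mu_-$ a unit mass at $\mathbf z=0$ and $d\mu_+=b(\mathbf z)\,d^{d-1}z$. Here $b\ge0$ is a radial bump function of unit integral, supported in $|\mathbf z|<1/2$. This spherical explosion has $\mathcal P[H]=0$. Add (31) with
$$
q^{ij}=\epsilon A^{ij}\,\zeta(t)\,t^{3-d}\,b_1(\mathbf x/t)\cos(\omega\ln t).
$$
The constant tensor $A\neq0$ is symmetric and trace-free. The function $b_1\ge0$ is a radial bump whose support lies in the set where $b>0$. The smooth function $\zeta$ vanishes for $t\le1/2$ and equals $1$ for $t\ge1$.

On the support of $q$, for future-directed causal $X,Y$, the dust satisfies $T(X,Y)\ge c\,t^{1-d}X^0Y^0$ with $c>0$. Also $|\delta T(X,Y)|\le C\epsilon\,t^{1-d}X^0Y^0$. So the dominant energy condition holds for small $\epsilon$.

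In (28), substitute $\mathbf y=t\mathbf z$ with $t=U/(1-\mathbf n\cdot\mathbf z)$. Then $\mathcal P[H]$ vanishes for $U\le0$, while for $U\ge2$
$$
\mathcal P[H]=\epsilon\,\mathcal P[A]\,\operatorname{Re}\left[(2+i\omega)(1+i\omega)\,U^{i\omega}\int\frac{b_1(\mathbf z)\,d^{d-1}z}{(1-\mathbf n\cdot\mathbf z)^{3+i\omega}}\right].
$$
The integral is independent of $\mathbf n$, and it is nonzero for small $\omega\neq0$. Since $\mathcal D$ is invertible, (29) shows that the Coulombic strain oscillates like $\cos(\omega\ln U+\text{const})$ forever. For small $\omega$ and suitable $Y$, the average $\Delta^{(d-3)}(L)$ oscillates in $\ln L$ in the same way. This source never becomes stationary at Coulombic order, so it lies outside the hypotheses of [3, 8], but Theorem 3 applies to it.

*The energy condition cannot be dropped.* Let $d$ be even, and use (31) alone with $q^{ij}=A^{ij}b(\mathbf x)Q(t)$. Take $Q$ smooth, with $Q=0$ for $t\le0$ and $Q=t^{d/2}$ for $t\ge1$. This source is conserved, is confined to a ball and has zero total energy. By (28), its strain at radiative order changes permanently by
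$$4\pi(2\pi)^{1-d/2}\,(d/2)!\;\mathcal P[A]\neq0 .$$

The last example also explains Theorem 3 in terms of the quadrupole formula of [4]. For slow sources, the radiative strain is proportional to the $(d/2)$th time derivative of the inertia tensor $I_{ij}$. The energy condition gives $|\ddot I_{ij}|=2|\int T_{ij}|\le2E$. A bounded $\ddot I_{ij}$ can change permanently, which produces memory when $d=4$. Its derivatives cannot approach a nonzero constant, whether or not the matter ever moves inertially.
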